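\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\mathop{\mathrm{supp}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Bilinear multipliers near a plane curve]
{On bilinear Fourier multipliers concentrated near a plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le p_1,p_2,r\le\infty$, we determine the exact order of the
$L^{p_1}\times L^{p_2}\to L^r$ norms of bilinear multipliers supported
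in a thin neighborhood of a plane curve of finite type, and the sharp
power for curves of infinite type. This answers a question of Bernicot
and Germain. We also find the critical bilinear Bochner--Riesz index of
every smooth planar domain, for all $r>0$, and the exact range of the
bilinear restriction-extension inequality.
\end{abstract}

\maketitle

\section{Introduction}
We consider bilinear Fourier multiplier operators on the line,
\[
T_m(f_1,f_2)(z)=\frac{1}{(2\pi)^2}\int_{\R^2}e^{\ii z(\xi_1+\xi_2)}
m(\xi)\wh{f_1}(\xi_1)\wh{f_2}(\xi_2)\,d\xi,
\quad f_1,f_2\in\Sh(\R),
\]
whose symbols live near a curve. Let $\Gamma\subset\R^2$ be a compact
smooth one-dimensional submanifold, with or without end points, whose
curvature is not identically zero. A family $\{m_\ep\}$, $\ep>0$ small,
belongs to the class $\M$ if $m_\ep$ is supported within distance
$O(\ep)$ of $\Gamma$ and $|\pa^\alpha m_\ep|\le C_\alpha\ep^{-|\alpha|}$
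for all $\alpha$. It belongs to the class $\N$ if moreover
\[
|\pa_t^\alpha\pa_\tau^\beta m_\ep|\le C_{\alpha,\beta}\,\ep^{-\beta}
\]
in local coordinates $(t,\tau)$ in which $\Gamma\subset\{\tau=0\}$.
The choice of coordinates is immaterial, since $\tau=O(\ep)$ on the
support. For $1\le p_1,p_2\le\infty$ and $0<r\le\infty$, we set
\[
x_1=1/p_1,\quad x_2=1/p_2,\quad x_3=1-1/r,\quad s=x_1+x_2+x_3-1,
\]
and $p_3=r'$ if $r\ge1$. The $L^{p_1}\times L^{p_2}\to L^r$ norm of
$T_m$ is denoted by $\|m\|_x$. We always assume $s\ge0$, as required by
translation invariance.

For linear multipliers in the plane, estimates for such symbols underlie
the Carleson--Sj\"olin theorem \cite{CS} and the results of B\"orjeson
\cite{Bor} and Bak \cite{Bak} on Bochner--Riesz operators of negative
order. Bernicot--Germain \cite{BG} introduced the classes $\M$ and $\N$
in the bilinear setting, and asked for the size of $\|m_\ep\|_x$,
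including logarithmic corrections, for all $x\in[0,1]^3$. Together with
this question they posed the bilinear Bochner--Riesz problem for smooth
domains and the restriction-extension problem for curves.

Put $\xi_3=-\xi_1-\xi_2$. As observed in \cite{BG}, the difficulty comes
from the \emph{characteristic points}, where $\Gamma$ is tangent to a
level line of $\xi_1$, $\xi_2$ or $\xi_3$. The bounds of \cite{BG} were
shown to be optimal in several cases, notably for $p_1,p_2,p_3\ge2$ and,
except in one range, for curves without characteristic points. But even
for the circle, most of the remaining bounds lose a factor
$\ep^{-\delta}$ or more, and not all exponents are covered.

Later work concerned the H\"older scaling $s=0$. For the disc,
Bernicot--Grafakos--Song--Yan \cite{BGSY} proved that the Bochner--Riesz
means of every positive order are bounded if $r\ge1$, and
Jotsaroop--Shrivastava \cite{JS} gave sufficient conditions for $r<1$.
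Grafakos--Li \cite{GL1,GL2} settled the order zero.
Bhojak--Choudhary--Shrivastava \cite{BCS} treated positive orders for
convex domains and $p_1,p_2\ge2$. Our aim is to solve the three problems
of \cite{BG} for general curves and exponents.

Let $k_i\in\{1,2,\dots,\infty\}$ be the maximum, over $\xi^0\in\Gamma$,
of the order of vanishing of $(\xi_i-\xi_i^0)|_\Gamma$ at $\xi^0$. We say
that $\Gamma$ is of \emph{finite type} if $k_1,k_2,k_3<\infty$. End
points of $\Gamma$, if any, are assumed to be non-characteristic. With
$\{i,j,l\}=\{1,2,3\}$, we define
\begin{gather*}
y_i=\min\{1/2,\,1-x_i\},\qquad
c_i=\begin{cases}1-y_j-y_l&\text{for }\M,\\
(x_j+x_l-1)_+&\text{for }\N,\end{cases}\\
a_0=(1-y_1-y_2-y_3)_+,\quad a_i=(1-1/k_i)c_i,\quad
a=\max\{a_0,a_1,a_2,a_3\}.
\end{gather*}
We also define $b=\max\{b_1,b_2,b_3\}$. Here $b_i=0$ unless $k_i\ge2$,
$a_i=a_0=a$, and one of $p_j,p_l$, say $p_j$, equals $1$. In that case,
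\[
b_i=\begin{cases}y_i&\text{if }p_l=1,\\ 0&\text{otherwise}\end{cases}
\ \text{ for }\M,\qquad
b_i=\begin{cases}y_i&\text{if }p_l=1,\ p_i\le2,\\
(y_i-x_l)_+&\text{otherwise}\end{cases}
\ \text{ for }\N.
\]

Our first result answers the question of Bernicot and Germain.

\begin{thm}\label{main1}
Let $x\in[0,1]^3$, and consider either of the classes $\M$ and $\N$.
If $\Gamma$ is of finite type, then every family in the class satisfies
\begin{equation}\label{order}
\|m_\ep\|_x\lesssim\ep^{s-a}|\log\ep|^{b},
\end{equation}
and some family in the class satisfies the reverse inequality. For
general $\Gamma$ and any $\delta>0$, every family satisfies
$\|m_\ep\|_x\lesssim\ep^{s-a-\delta}$, and some family satisfies
$\|m_\ep\|_x\gtrsim\ep^{s-a+\delta}$.
\end{thm}

For the circle and the class $\N$, the power of $\ep$ is
$\min\{1,s,(s+\min_i x_i)/2\}$. A logarithm, namely $|\log\ep|^{1/2}$,
occurs exactly when $(p_1,p_2,p_3)$ is a permutation of $(1,1,2)$ or
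$(1,\infty,\infty)$. For any curve and $s=0$, the theorem gives the bound
$\ep^{-\delta}$ in $\N$, which confirms an expectation stated in
\cite[Section 1.4]{BG}.

Next, let $\Omega=\{\nu>0\}$ be a nonempty bounded set, where
$\nu\in C^\infty(\R^2)$ and $\nabla\nu\ne0$ on $\Gamma=\pa\Omega$. Then
$k_1,k_2,k_3\ge2$. The Bochner--Riesz multiplier of order $\kappa>-1$ is
$\nu_+^\kappa=\nu^\kappa1_\Omega$. We set
\[
\rho_i=x_i+(s-x_i)/k_i,\qquad \rho=\min\{s,\rho_1,\rho_2,\rho_3\}.
\]

\begin{thm}\label{main2}
Let $1\le p_1,p_2\le\infty$, $0<r\le\infty$ and $\kappa>-1$.

$(1)$ The norm $\|\nu_+^\kappa\|_x$ is finite if $\kappa>-\rho$, and
infinite if $\kappa<-\rho$.

$(2)$ Let $\Gamma$ be of finite type and $\kappa=-\rho$, and exclude the
case $\min_i x_i>s=0$. Then $\|\nu_+^\kappa\|_x$ is finite if and only if
\[
\mathrm{(a)}\ \sum_{i\,:\,x_i\ne1}x_i\ge1
\qquad\text{and}\qquad
\mathrm{(b)}\ \min_i x_i\ne s.
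\]
\end{thm}

The excluded case is that of $1_\Omega$ in the open Banach triangle. It
contains the uniform bounds for the bilinear Hilbert transforms, and we
do not treat it. For the disc, boundedness in this case is proved in
\cite{GL2}. Hence all exponents and all orders $\kappa>-1$ are now
decided for the disc. In particular, we have the following.

\begin{cor}\label{disc}
Let $1/r=1/p_1+1/p_2>1$ and $\kappa_0=(1/r-1)/2$. Then
$(1-|\xi|^2)_+^\kappa$ is a multiplier from $L^{p_1}\times L^{p_2}$ to
$L^r$ if and only if either $\kappa>\kappa_0$, or $\kappa=\kappa_0$ and
$p_1,p_2>1$.
\end{cor}

The main point of the corollary is the strong type estimate at the
critical index. Sufficiency of $\kappa>\kappa_0$ can also be obtained by
interpolation from known results, and $\kappa_0$ appears in
\cite[Theorem 1.6]{GL2} in a lower bound for circular partial sums. For
$p_1=p_2=1$, a weak type estimate at $\kappa_0$ is due to
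Choudhary--Shrivastava \cite{ChS}.

Finally, we solve the restriction-extension problem. Sufficient
conditions were given in \cite{BG} for non-characteristic curves and for
curves of non-vanishing curvature.

\begin{thm}\label{main3}
Let $\sigma$ be the arc length measure on $\Gamma$. Then
$\|\sigma\|_x<\infty$ if and only if, for $i=1,2,3$,
\[
x_i\ge1/2\quad\text{and}\quad k_iy_i+y_j+y_l\le1,
\]
with strict inequality in the latter if $y_j=y_l=0$. Here
$\infty\cdot0=0$.
\end{thm}

Section \ref{s2} collects standard facts and two elementary lemmas.
Section \ref{s3} contains the estimates for a single piece of the curve.
Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections
\ref{s4}, \ref{s5} and \ref{s6}.

\section{Preliminaries}\label{s2}
Constants implicit in $\lesssim$ and $\approx$ may depend on $\Gamma$,
the exponents, $\delta$ and the constants of the family, but not on
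$\ep$. We write $\wh f(\xi)=\int e^{-\ii z\xi}f(z)\,dz$. Fix an even
$\chi\in C_c^\infty([-2,2])$ with $0\le\chi\le1$ and $\chi=1$ on
$[-1,1]$. Define $u_\ell$ by $\wh{u_\ell}=\chi(\cdot/\ell)$, so that
$\|u_\ell\|_{L^p}\approx\ell^{1-1/p}$.

The norm $\|m\|_x$ is invariant under translations of $m$, and
\begin{equation}\label{scaling}
\|m(\lambda\,\cdot)\|_x=|\lambda|^{-s}\|m\|_x .
\end{equation}
If $r\ge1$, it is a constant multiple of the norm of the form
\[
\Lambda_m(f_1,f_2,f_3)=\int_{\R^2}m(\xi)\wh{f_1}(\xi_1)\wh{f_2}(\xi_2)
\wh{f_3}(\xi_3)\,d\xi
\]
on $L^{p_1}\times L^{p_2}\times L^{p_3}$, and so the three indices may be
permuted.

At each point of $\Gamma$, at most one $\xi_i$ is stationary along
$\Gamma$. After a translation and a permutation, we can therefore use
near that point the \emph{chart}
\[
\xi_1=t,\quad \xi_3=\phi(t)+\tau,\quad \xi_2=-t-\phi(t)-\tau,
\qquad |t|,|\tau|\le t_0,
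\]
in which $\Gamma\subset\{\tau=0\}$, $d\xi=dt\,d\tau$, $\phi(0)=0$ and
$|1+\phi'|\approx1$. The \emph{order} $k$ of the chart is the order of
vanishing of $\phi$ at $0$; thus $1\le k\le k_3$. We take $t_0\le1/4$ so
small that, for $|t|\le4t_0$, we have $|\phi'|\le1/4$ if $k\ge2$, and
$|\phi^{(\alpha)}(t)|\approx|t|^{k-\alpha}$, $0\le\alpha\le k$, if
$k<\infty$.

For dyadic $\theta$, let $\Delta_\theta=\varphi(D/\theta)$, where
$\varphi\in C_c^\infty(\R\setminus\{0\})$ equals $1$ on a sufficiently
wide annulus. The Littlewood--Paley theorem and Jawerth's embedding
\cite{Jaw} give
\begin{align}
\big\|\,\|\Delta_\theta f\|_{L^p}\big\|_{\ell^{\max\{p,2\}}_\theta}
&\lesssim\|f\|_{L^p},\quad 1<p\le\infty,\label{LP}\\
\big\|\theta^{1/2-1/p}\|\Delta_\theta f\|_{L^2}\big\|_{\ell^{p}_\theta}
&\lesssim\|f\|_{L^p},\quad 1<p\le2.\label{Jawerth}
\end{align}

If $\beta\in C_c^\infty$, and $\Phi$ is real with bounded derivatives and
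$|\Phi''|\approx1$ on an interval containing $\supp\beta$, then van der
Corput's lemma and integration by parts give
\begin{equation}\label{chirp}
|\F^{-1}[\beta e^{\ii\lambda\Phi}](z)|
\lesssim\lambda^{-1/2}(1+|z|/\lambda)^{-2},\quad\lambda\ge1.
\end{equation}
For $\kappa>-1$, there is $C_\kappa\ne0$ such that
\begin{equation}\label{Erdelyi}
\int_0^\infty e^{-\ii z\tau}\tau^\kappa g(\tau)\,d\tau
=C_\kappa z^{-\kappa-1}\big(g(0)+O(1/z)\big),\quad z>0,
\end{equation}
uniformly for $g$ in bounded subsets of $C_c^\infty(\R)$
(see \cite[Section 2.8]{Erd}).

\begin{lem}\label{lacunary}
Let $L_1,\dots,L_N>0$ and $L_{n+1}\ge2L_n$. Suppose that $1\le p<\infty$
and $|g_n(z)|\le L_n^{1/p}(1+L_n|z|)^{-2}$, or that $p=\infty$ and
$|g_n(z)|\le\min\{L_n|z|,(L_n|z|)^{-1}\}$. Then
$\|\sum_n|g_n|\|_{L^p}\lesssim N^{1/p}$.
\end{lem}

\begin{proof}
For $\gamma>0$, the function
$G_\gamma(z)=\sum_n\min\{L_n|z|,(L_n|z|)^{-1}\}^\gamma$ is $O(1)$, and
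$\int G_\gamma\,dz/|z|\lesssim N$. This settles $p=\infty$. For
$p<\infty$, we have
$(\sum_n|g_n|)^p\le G_{1/p}^p/|z|\lesssim G_{1/p}/|z|$.
\end{proof}

\begin{lem}\label{Carleson}
Let $1<p<v<\infty$. For dyadic $\theta\le1$, set
\[
E_\theta(f)=\theta^{-1}\sum_{|I|=\theta^{-2}}
\Big(\sum_{J\subset I,\ |J|=\theta^{-1}}\langle f\rangle_J^v\Big)^{p/v},
\]
where $I,J$ are dyadic intervals and $\langle f\rangle_J$ is the average
of $|f|$ over $J$. Then $\sum_\theta E_\theta(f)\lesssim\|f\|_{L^p}^p$.
\end{lem}

\begin{proof}
Let $u=(v/p)'$. By duality,
$E_\theta(f)=\sum_{|J|=1/\theta}w_J|J|\langle f\rangle_J^p$, where
$w_J\ge0$ and $\sum_{J\subset I,\,|J|=1/\theta}w_J^u\le1$ whenever
$|I|=\theta^{-2}$. Let $Q$ be a dyadic interval of length $2^M$ and
$0\le n\le M$. By H\"older's inequality, the mean of $w_J$ over the
intervals $J\subset Q$ of length $2^n$ is at most
$2^{-\min\{n,M-n\}/u}$. Hence $\sum_{J\subset Q}w_J|J|\lesssim|Q|$, and
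the dyadic Carleson embedding theorem gives the result.
\end{proof}

\section{Basic estimates}\label{s3}
The first lemma expresses that $T_{m_\ep}$ is local at scale $1/\ep$.
We write $\wt m=(1-\ep^2\Delta)^3m$, where $\Delta$ is the Laplacian.
This operation preserves $\M$ and $\N$.

\begin{lem}\label{local}
Let $m\in C_c^\infty(\R^2)$ and $I_n=\ep^{-1}[n,n+1)$, $n\in\Z$.

$(1)$ Let $\wt r\ge\max\{r,1\}$. Suppose that
$\|T_{\wt m}(f_1,f_2)\|_{L^{\wt r}}\le X_1(f_1)X_2(f_2)$ for bounded
compactly supported $f_1,f_2$, where $X_i(f)$ depends only on $|f|$. Then
\[
\|T_m(f_1,f_2)\|_{L^r}\lesssim\ep^{1/\wt r-1/r}
\prod_{i=1,2}\|X_i(f_i1_{I_n})\|_{\ell^{p_i}_n}.
\]

$(2)$ If $\wt x\in[0,1]^3$ and $\wt x_i\ge x_i$ for all $i$, then
$\|m\|_x\lesssim\ep^{s-\wt s}\|\wt m\|_{\wt x}$, where
$\wt s=\wt x_1+\wt x_2+\wt x_3-1$.
\end{lem}

\begin{proof}
Let $W(w)=(1+|w|^2)^{-3}$, $w\in\R^2$. The kernel of $T_m$ is that of
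$T_{\wt m}$ multiplied by $W(\ep(z-z_1),\ep(z-z_2))$. On
$I_n\times I_{n+n_1}\times I_{n+n_2}$, this factor is the sum of a
Fourier series in $(z,z_1,z_2)$ whose coefficients have $\ell^1$ norm
$O(W(n_1,n_2))$. Modulations do not change $X_i$. Hence, by H\"older's
inequality on $I_n$,
\[
\|T_m(f_11_{I_{n+n_1}},f_21_{I_{n+n_2}})\|_{L^r(I_n)}
\lesssim\ep^{1/\wt r-1/r}W(n_1,n_2)\prod_{i=1,2}X_i(f_i1_{I_{n+n_i}}).
\]
We take the $\ell^r$ norm in $n$, using $1/r\le1/p_1+1/p_2$. Then we sum
in $(n_1,n_2)$, using $r\ge1/2$ and $W\in\ell^{1/2}(\Z^2)$. This proves
(1). Assertion (2) follows from (1) and H\"older's inequality on $I_n$.
\end{proof}

For $L>0$, let $S_L(f)(z)=L\int(1+L|z-w|)^{-2}|f(w)|\,dw$. For $u=2$ and
equally spaced frequencies, the next lemma is well known; see \cite{RdF}
and \cite[Lemma 3.1]{HSS}.

\begin{lem}\label{square}
Let $1\le p\le v\le\infty$ and $u=\min\{p,2\}$. Suppose that every
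interval of length $L$ contains $O(1)$ of the numbers $\omega_\mu$. Then
$G(z)=\|\chi((D-\omega_\mu)/L)f(z)\|_{\ell^{u'}_\mu}$ satisfies
\[
G\lesssim S_L(|f|^u)^{1/u}
\quad\text{and}\quad
\|G\|_{L^v}\lesssim L^{1/p-1/v}\|f\|_{L^p}.
\]
\end{lem}

\begin{proof}
By dilation, let $L=1$. For fixed $z$, we have
$\chi(D-\omega)f(z)=\wh g(-\omega)$ with $g(w)=\F^{-1}\chi(w)f(z-w)$.
Sobolev's inequality on unit intervals and the Hausdorff--Young
inequality give
\[
G(z)\lesssim\|\wh g\|_{L^{u'}}+\|(\wh g)'\|_{L^{u'}}
\lesssim\|(1+|\cdot|)g\|_{L^u}\lesssim S_1(|f|^u)(z)^{1/u}.
\]
The second estimate follows by Young's inequality.
\end{proof}

Let $\ep\lesssim h\lesssim\ell\lesssim1$. Let $P$ be a real smooth
function on an interval $J$, $|J|\approx\ell$, such that
\[
|1+P'|\approx1,\qquad |P^{(\alpha)}|\lesssim h\ell^{-\alpha}\ \ (\alpha\ge1),
\qquad\text{and either } |P'|\approx h/\ell\text{ or }h\approx\ep.
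\]
We call $m(\xi)=B(\xi_1,\xi_3-P(\xi_1))$ an \emph{$(\ell,h)$-piece} if
$|B|\lesssim1$ and $B$ is supported in $J\times\{|\tau|\lesssim\ep\}$.
The piece is \emph{smooth} if
$|\pa_t^\alpha\pa_\tau^\beta B|\lesssim\ell^{-\alpha}\ep^{-\beta}$ for
all $\alpha,\beta$. In that case $\wt m$ is also a smooth
$(\ell,h)$-piece. We call $x\in[0,1]^3$ \emph{reduced} if
\[
x_1+x_2\ge1,\qquad x_3\ge1/2,\qquad y_1+y_2+y_3\le1.
\]

The following is our main estimate. Its proof adapts, to cells of
unequal side lengths, the summation over a uniform frequency
decomposition in \cite[Lemma 3.6]{MT} and \cite[Lemma 3.3]{HSS}. Square
functions are also used in \cite{BG}.

\begin{lem}\label{piece}
Let $x$ be reduced, $c=x_1+x_2-1$ and $1/q=1-y_1-y_2$. Let $m$ be an
$(\ell,h)$-piece, and suppose that $m$ is smooth or that $p_1,p_2\le2$.
Let $H$ be an interval of length $O(h)$ containing the values of $\xi_3$
on $\supp m$. Then
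\[
|\Lambda_m(f_1,f_2,f_3)|\lesssim
\ep^s(\ell/h)^c(h/\ep)^{a_0}\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}F,
\]
where $F=h^{-a_0}\|\wh{f_3}\|_{L^q(H)}$. Moreover,
$F\lesssim\|\wh{f_3}\|_{L^{p_3'}(H)}\lesssim\|f_3\|_{L^{p_3}}$.
\end{lem}

\begin{proof}
The last assertion follows from $1/q=y_3+a_0$. Put $L=\ep\ell/h$, so that
$\ep\lesssim L\lesssim\ell$.

Suppose first that $p_1,p_2\le2$. Then $1/q=c$ and $s-a_0=1$. For each
$\eta$, the set $\{t\in J:|P(t)-\eta|\lesssim\ep\}$ has measure $O(L)$.
By the H\"older and Hausdorff--Young inequalities in $t$, and then
H\"older's inequality in $\tau$,
\begin{align*}
|\Lambda_m(f_1,f_2,f_3)|
&\lesssim\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}
\int_{|\tau|\lesssim\ep}\|(1_H\wh{f_3})(P(\cdot)+\tau)\|_{L^q(J)}\,d\tau\\
&\lesssim\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}\,
\ep^{1-c}L^c\|\wh{f_3}\|_{L^q(H)},
\end{align*}
which is the claim.

Suppose next that $m$ is smooth, and regard it as a function of
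$(\xi_1,\xi_3)$. Since $|P^{(\alpha)}|/\ep\lesssim L^{-\alpha}$, we have
$|\pa_{\xi_1}^\alpha m|\lesssim L^{-\alpha}$. A smooth partition of unity
in $\xi_1$ at scale $L$ gives $m=\sum_\mu m_\mu$, where on $\supp m_\mu$
\[
\xi_1=t_\mu+O(L),\quad \xi_2=-t_\mu-P(t_\mu)+O(L),\quad \xi_3\in H_\mu.
\]
Here $t_\mu\in J$, $t_\mu=L\mu+O(L)$, and $H_\mu\subset H$ lies within
$O(\ep)$ of $P(t_\mu)$. By the assumptions on $P$, each of these three
families of intervals has bounded overlap. (If $h\approx\ep$, there are
only $O(1)$ indices $\mu$.)

For $i=1,2$, let $f_{i,\mu}$ be the projection of $f_i$ as in Lemma
\ref{square}, at scale $CL$, whose symbol equals $1$ on the $\mu$-th
interval. Put $G_i=\|f_{i,\mu}\|_{\ell^{1/y_i}_\mu}$. Then
\[
\Lambda_{m_\mu}(f_1,f_2,f_3)=2\pi\int_{H_\mu}\wh{f_3}(\eta)
\int_\R e^{\ii z\eta}[m_\mu(D,\eta)f_{1,\mu}](z)f_{2,\mu}(z)\,dz\,d\eta,
\]
and $|m_\mu(D,\eta)f_{1,\mu}|\lesssim S_L(f_{1,\mu})$. We sum in $\mu$ by
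H\"older's inequality with the exponents $q,1/y_1,1/y_2$, and use
Minkowski's inequality. This gives
\[
|\Lambda_m(f_1,f_2,f_3)|\lesssim
\ep^{1-1/q}\|\wh{f_3}\|_{L^q(H)}\int_\R S_L(G_1)G_2\,dz .
\]
Since $p_1'\ge p_2$, Lemma \ref{square} shows that the integral is
\[
\lesssim\|G_1\|_{L^{p_1}}\|G_2\|_{L^{p_1'}}
\lesssim L^c\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}.
\]
As $1-1/q=x_3-a_0$ and $s=c+x_3$, the lemma follows.
\end{proof}

Any $x\in[0,1]^3$ can be increased to a reduced triple as follows. For
$\M$, replace $x_i$ by $\max\{x_i,1/2\}$, $i=1,2$. For $\N$, if
$x_1+x_2<1$, increase those of $x_1,x_2$ which are below $1/2$, not
beyond $1/2$, until the sum is $1$. In both cases, replace $x_3$ by
$\max\{x_3,1/2,y_1+y_2\}$. This \emph{reduction} changes none of
$y_1,y_2,a_0,c_3$. In particular, Lemmas \ref{local} and \ref{piece} show
that every smooth $(\ell,h)$-piece satisfies
\begin{equation}\label{piece-all}
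\|m\|_x\lesssim\ep^s(\ell/h)^{(x_1+x_2-1)_+}(h/\ep)^{a_0},
\quad x\in[0,1]^3.
\end{equation}

\section{Proof of Theorem \ref{main1}}\label{s4}
Since $1-\sum_i y_i=-1/2+\sum_i(x_i-1/2)_+$, we have
\begin{equation}\label{a0}
s-a_0=\min\{1,\ s,\ x_1+1/2,\ x_2+1/2,\ x_3+1/2\}.
\end{equation}
For small $\ep$, the right side of \eqref{order} does not decrease when
the $k_i$ increase. Thus, by a partition of unity, the upper bounds
follow from the next statement.

\begin{prop}\label{chart}
If the family $\{m_\ep\}$ is supported in a chart of order $k$, then the
upper bounds of Theorem \ref{main1} hold with $a$ and $b$ computed from
$(k_1,k_2,k_3)=(1,1,k)$.
\end{prop}

\begin{proof}
Write $m=m_\ep$. We first dispose of the case of the class $\N$ with
$k=2$, $p_1=p_2=1$ and $p_3>2$. Van der Corput's lemma in $t$, applied to
$\wt m$, gives
\[
|\F^{-1}m(w_1,w_2)|\lesssim\ep|w_2|^{-1/2}(1+\ep|w_2|)^{-6}.
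\]
Since $1\le r<2$, Minkowski's inequality yields
$\|m\|_x\lesssim\ep^{3/2-1/r}=\ep^{s-a}$.

In all other cases the reduction preserves $b$ as well as $a$. Indeed, it
does not affect whether $p_1$ or $p_2$ equals $1$; and if one of them
does, it leaves $y_3$ unchanged, and for $\N$ also $x_1,x_2$. By Lemma
\ref{local} (2), we may therefore assume that $x$ is reduced, with
$p_1,p_2\le2$ for the class $\M$. Then $c_3=c=x_1+x_2-1$. The pieces
below are smooth for the class $\N$, so Lemma \ref{piece} always applies.
If $k=1$, then $m$ is a $(1,1)$-piece and we are done.

\medskip
\noindent{\it The case $2\le k<\infty$}.
Let $\theta_*$ be a dyadic number comparable to a large constant multiple
of $\ep^{1/k}$. A dyadic partition of unity in $t$ gives
\begin{equation}\label{theta}
m=\sum_{\theta_*\le\theta\le1}m_\theta .
\end{equation}
Here $m_{\theta_*}$ is a $(\theta_*,\theta_*^k)$-piece supported in
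$|t|\le2\theta_*$, and it contributes $O(\ep^{s-a_3})$. For
$\theta>\theta_*$, the symbol $m_\theta$ is a sum of two
$(\theta,\theta^k)$-pieces, on which
$|\xi_1|\approx|\xi_2|\approx\theta$ and $|\xi_3|\approx\theta^k$. Hence
\[
|\Lambda_{m_\theta}(f_1,f_2,f_3)|\lesssim\ep^{s-a_0}\theta^{k(a_0-a_3)}
\|\Delta_\theta f_1\|_{L^{p_1}}\|\Delta_\theta f_2\|_{L^{p_2}}F_\theta,
\]
where
$F_\theta=\theta^{-ka_0}\|\wh{f_3}\|_{L^q(|\xi_3|\approx\theta^k)}$.
If $a_0\ne a_3$, we sum a geometric series.

Let $a_0=a_3$, and normalize $\|f_i\|_{L^{p_i}}=1$. We must estimate
\[
\Sigma=\sum_{\theta>\theta_*}
\|\Delta_\theta f_1\|_{L^{p_1}}\|\Delta_\theta f_2\|_{L^{p_2}}F_\theta,
\]
which has $N\lesssim|\log\ep|$ terms. If $p_3=1$, then
$c\le1-y_1-y_2=a_0=(1-1/k)c$. This forces $p_1=p_2=2$, and
$\Sigma\lesssim1$ by \eqref{LP}. So let $p_3>1$.

If $p_1,p_2>1$, then one of them is at most $2$, and
$F_\theta\lesssim\|\Delta_{\theta^k}f_3\|_{L^{p_3}}$. By \eqref{LP}, two
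of the three factors are square summable, and $\Sigma\lesssim1$.

If $p_2=1$, then $q\le2$. H\"older's inequality and \eqref{Jawerth} give
$\|F_\theta\|_{\ell^{p_3}}\lesssim1$. Therefore $\Sigma\lesssim N^{y_3}$
if $p_1=1$, while for $p_1>1$ we obtain from \eqref{LP}
\[
\Sigma\lesssim N^{(y_3-\min\{x_1,1/2\})_+}=N^{(y_3-x_1)_+}.
\]
The case $p_1=1<p_2$ is symmetric. In every case $\Sigma\lesssim N^b$.

\medskip
\noindent{\it The case $k=\infty$}.
Let $0<\delta<1$. We cut $m$ smoothly into $O(\ep^{-\delta})$ parts, each
supported over a $t$-interval $I$ of length $\ep^\delta$. Let $P$ be the
Taylor polynomial of $\phi$ of degree $\lceil1/\delta\rceil$ at the
center of $I$. Then $|(\phi-P)^{(\alpha)}|\lesssim\ep^{1-\delta\alpha}$
on $I$ for all $\alpha\ge0$. So this part has the form
$B(\xi_1,\xi_3-P(\xi_1))$, with $|\tau|\lesssim\ep$ on $\supp B$, and
with $|\pa_t^\alpha\pa_\tau^\beta B|\lesssim\ep^{-\delta\alpha-\beta}$
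for the class $\N$.

Let $Z$ be the set of real parts of the zeros of $P'$, with
$Z=\emptyset$ if $P'$ is constant. A Whitney partition of unity splits
$B$ further, according to $O(|\log\ep|)$ intervals $J\subset I$ of
lengths $\ell\gtrsim\ep$, such that $\ell\approx\ep$ or
$\mathrm{dist}(J,Z)\ge\ell$. Put $h=\max\{\ep,\ \ell\sup_J|P'|\}$.
Markov's inequality gives $|P^{(\alpha)}|\lesssim h\ell^{-\alpha}$ on
$J$ for $\alpha\ge1$. If $\mathrm{dist}(J,Z)\ge\ell$, factorization of
$P'$ shows that $|P'|\approx\sup_J|P'|$ on $J$. Thus each term is an
$(\ell,h)$-piece, and its norm is
\[
\lesssim\ep^s(\ell/h)^c(h/\ep)^{a_0}\lesssim\ep^{s-\max\{c,a_0\}}=\ep^{s-a}.
\]
There are $O(\ep^{-\delta}|\log\ep|)$ terms, and $\delta$ is arbitrary.
\end{proof}

For the lower bounds we use charts which avoid the end points of
$\Gamma$, and the family
\begin{equation}\label{model}
m^0_\ep=\psi(t)\chi(\tau/\ep),\qquad\psi(t)=\chi(2t/t_0),
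\end{equation}
which belongs to $\N\subset\M$. Below, $C$ is a large constant.

\medskip
\noindent{\it Sharpness of the power}.
Suppose that $\ep\le h\le\ell\le t_0/2$ and $|\phi(t)|\lesssim h$ for
$|t|\le\ell$. By positivity,
$\Lambda_{m_\ep^0}(u_\ell,u_{C\ell},u_{Ch})\gtrsim\ell\ep$, and so
$\|m_\ep^0\|_x\gtrsim\ep\,\ell^{x_1+x_2-1}h^{x_3-1}$. We choose
$(\ell,h)=(t_0/2,t_0/2)$, $(\ep,\ep)$ and $(\ep^{1/k},\ep)$, where $k$ is
finite and at most the order of the chart. This gives
\begin{equation}\label{Knapp}
\|m^0_\ep\|_x\gtrsim\ep+\ep^s+\ep^{s-(1-1/k)(x_1+x_2-1)}.
\end{equation}

For the class $\M$ we modify the third example. For each $i\in\{1,2\}$
with $p_i>2$, multiply $\wh{f_i}$ by $e^{\ii\xi_i^2/(\ell\ep)}$, and
multiply the symbol $m_\ep^0\chi(t/\ell)$ by the conjugate factor. The
new family is in $\M$, and the form is still $\gtrsim\ell\ep$. By
\eqref{chirp}, the bound for $\|f_i\|_{L^{p_i}}$ is multiplied by
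$(\ell/\ep)^{x_i-1/2}$. Hence the norm of the new symbol is
$\gtrsim\ep^{s-(1-1/k)(1-y_1-y_2)}$.

Since the curvature is not identically zero, there is a
non-characteristic point at which it does not vanish. There we may label
the indices arbitrarily and assume $|\phi''|\approx1$. Take
\[
\wh{f_1}=\psi e^{-\ii\phi/(2\ep)},\qquad f_2=u_C,\qquad
\wh{f_3}(\xi_3)=e^{\ii\xi_3/(2\ep)}\chi(\xi_3/C).
\]
The phases combine to $e^{\ii\tau/(2\ep)}$, whose real part is at least
$\cos1$ on $\supp m_\ep^0$. So $|\Lambda_{m_\ep^0}|\gtrsim\ep$, whereas
$\|f_1\|_{L^{p_1}}\lesssim\ep^{1/2-x_1}$ by \eqref{chirp}. Therefore
\begin{equation}\label{curved}
\|m_\ep^0\|_x\gtrsim\ep^{x_1+1/2}.
\end{equation}
In view of \eqref{a0}, these examples give the lower bound $\ep^{s-a}$
for curves of finite type. Taking $k$ large when the order is infinite,
we get $\ep^{s-a+\delta}$ in general.

\medskip
\noindent{\it Sharpness of the logarithm}.
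We may assume that $b=b_3>0$, $p_2=1$, and that the chart has order
$k=k_3$, $2\le k<\infty$. Then $a_0=a_3$. Let $f_2=u_C$. Let $\theta$ run
over the $N\approx|\log\ep|$ dyadic numbers in $[\ep^{1/(2k)},t_0/4]$,
and put $L_\theta=\ep\theta^{1-k}$. There are four cases.

(i) Let $p_1=1$ and $p_3\le2$, so that $y_3=1/k$. Take $f_1=u_C$ and
$f_3=\sum_\theta\theta^{-ky_3}u_{C\theta^k}$. By Lemma \ref{lacunary},
$\|f_3\|_{L^{p_3}}\lesssim N^{x_3}$. Each term of $f_3$ contributes
$\gtrsim\ep$ to $\Lambda_{m_\ep^0}$. Hence
\begin{equation}\label{log1}
\|m_\ep^0\|_x\gtrsim\ep N^{y_3}.
\end{equation}

(ii) Let the class be $\N$ and $2<p_1<\infty$. Then $a_0=a_3$ means
$k(1/2-y_3)=(k-1)x_1$, and so $p_3<2$. Define $f_3$ by the formula in
(i), and then multiply $\wh{f_3}$ by $e^{\ii\xi_3/(2\ep)}$. With a
nonzero $\beta\in C_c^\infty([1,2])$, $\beta\ge0$, take
\[
\wh{f_1}(t)=e^{-\ii\phi(t)/(2\ep)}
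\sum_\theta\theta^{-1}(\theta^k/\ep)^{1/2}L_\theta^{x_1}\beta(t/\theta).
\]
By \eqref{chirp} with $\lambda=\theta^k/\ep$ and Lemma \ref{lacunary},
$\|f_1\|_{L^{p_1}}\lesssim N^{x_1}$. As before,
\[
\mathrm{Re}\,\Lambda_{m_\ep^0}(f_1,f_2,f_3)\gtrsim
\sum_\theta\ep(\theta^k/\ep)^{1/2}L_\theta^{x_1}\theta^{-ky_3}
=N\ep^{x_1+1/2}.
\]
Thus $\|m_\ep^0\|_x\gtrsim\ep^{x_1+1/2}N^{y_3-x_1}$.

In the remaining cases $1\le r\le2$. The inequalities of Khintchine,
Minkowski and Hausdorff--Young then give
\begin{equation}\label{signs}
\max_{\pm}\Big\|\sum_n\pm V_n\Big\|_{L^r}
\gtrsim\Big(\sum_n\|\wh{V_n}\|_{L^{p_3}}^2\Big)^{1/2}.
\end{equation}
Note that, for $V=T_m(f_1,f_2)$, the number $2\pi\wh V(-\eta)$ is the
integral of $m\wh{f_1}\wh{f_2}\,d\xi_1$ over the line $\xi_3=\eta$.

(iii) Let the class be $\N$ and $p_1=\infty$, so that $p_3\ge2$. Put
\[
\wh{g_\theta}(t)=L_\theta^{-1}\big[\chi((t-\theta)/L_\theta)
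-\chi((t-\theta)/L_\theta-C)\big].
\]
Since $g_\theta(0)=0$, Lemma \ref{lacunary} gives
$\|\sum_\theta\pm g_\theta\|_{L^\infty}\lesssim1$. We have
$|\phi'|\approx\ep/L_\theta$ near $\theta$. So if
$|\eta-\phi(\theta)|\le\ep/2$, only the first bump meets $\supp m_\ep^0$
on the line $\xi_3=\eta$, and $V_\theta=T_{m_\ep^0}(g_\theta,f_2)$
satisfies $\wh{V_\theta}(-\eta)\gtrsim1$. By \eqref{signs},
$\|m_\ep^0\|_x\gtrsim\ep^{x_3}N^{1/2}$.

(iv) Let the class be $\M$, $p_1=1$ and $p_3>2$, so that $k=2$. Take
$f_1=u_C$ and $m_\ep=\sum_n\pm m_\ep^0\chi(\xi_3/\ep-n)$, where $n$ runs
over the nonzero integers with $\ep n\in\phi([0,t_0/4])$. This family is
in $\M$ uniformly in the signs. The output $V_n$ of the $n$-th term
satisfies $|\wh{V_n}(-\eta)|\gtrsim(\ep/|n|)^{1/2}$ for
$|\eta-\ep n|\le\ep/2$. By \eqref{signs}, suitable signs give
$\|m_\ep\|_x\gtrsim\ep^{x_3+1/2}|\log\ep|^{1/2}$.

In each case the lower bound is $\ep^{s-a_0}|\log\ep|^{b_3}$. Theorem
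\ref{main1} is proved.

\section{Proof of Theorem \ref{main2}}\label{s5}
We note that $\rho=s$ if and only if $\min_i x_i\ge s$. Also, since
$k_i\ge2$,
\begin{equation}\label{half}
\rho_i\le x_i+1/2,\quad\text{with equality only if }x_j=x_l=1.
\end{equation}
If $r<1$, then $x_3<s<x_1,x_2$, so that
\begin{equation}\label{quasi}
\rho=\rho_3=x_3+c/k_3<s,\qquad c=x_1+x_2-1\in(0,1].
\end{equation}

A dyadic partition of unity in $\nu$ writes $\nu_+^\kappa$ as the sum of
a function in $C_c^\infty$ and $\sum_\ep\ep^\kappa m_\ep$, where $\ep$
runs over small dyadic numbers and $\{m_\ep\}\in\N$. The first term is a
bounded multiplier by Lemma \ref{local} (2) with $\wt x=(1,1,1)$. In
proving boundedness, we may assume that the $m_\ep$ are supported in one
chart, of order $k$. For $x\in[0,1]^3$, in the labeling of that chart,
the power of $\ep$ in Proposition \ref{chart} is
\begin{equation}\label{d}
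d(x)=\min\{1,\ x_1+1/2,\ x_2+1/2,\ x_3+1/2,\ s,\ x_3+(s-x_3)/k\}.
\end{equation}

\medskip
\noindent{\it Sufficiency of $\kappa>-\rho$}.
If $r\ge1$, then $d(x)\ge\min\{1,\rho\}>-\kappa$ by \eqref{half}, and
$\sum_\ep\ep^\kappa\|m_\ep\|_x$ converges.

If $r<1$, we keep the original labeling and let $\wt x=(x_1,x_2,0)$. Then
$\wt s=c\le x_1,x_2$. By \eqref{d}, the power of $\ep$ at $\wt x$ is
$\min\{1/2,c/k^*\}$, where $k^*\le k_3$ is the order of vanishing of
$\xi_3|_\Gamma$ at the center of the chart. Lemma \ref{local} (2) gives
\begin{equation}\label{quasi-bound}
\|m_\ep\|_x\lesssim\ep^{x_3+\min\{1/2,\,c/k^*\}-\delta}.
\end{equation}
By \eqref{quasi}, the series $\sum_\ep(\ep^\kappa\|m_\ep\|_x)^r$
converges.

\medskip
\noindent{\it Sufficiency at the critical index for $r\ge1$}.
Assume the hypotheses of (2), together with (a) and (b). Then $s>0$ and
$\rho=-\kappa<1$. If $d(x)>\rho$, we sum as above. So let $d(x)=\rho$.

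By \eqref{half} and (a), the first four entries in \eqref{d} exceed
$\rho$. If $k=1$, the last two entries are the same function of $x$. If
$k\ge2$, they cannot both equal $\rho$, for then $x_3=s=\rho$, contrary
to (b). Hence, for $x'$ near $x$,
\[
d(x')=\rho+\sum_i\lambda_i(x_i'-x_i),\qquad\lambda_i>0.
\]
A logarithm occurs in Proposition \ref{chart} only if $k\ge2$ and the
minimum in \eqref{d} is attained both by the last entry and by another
one. Therefore $\|m_\ep\|_{x'}\lesssim\ep^{d(x')}$ for each
$x'\in[0,1]^3$ near $x$.

We conclude by a standard argument of multilinear real interpolation
(cf.\ \cite{Jan}). Let $A=\{i:0<x_i<1\}$ and $\|f_i\|_{L^{p_i}}=1$. For
$i\in A$, let $f_i^*$ be the decreasing rearrangement of $f_i$, and let
$f_{i,n}$ be the restriction of $f_i$ to
$\{f_i^*(2^{n+1})<|f_i|\le f_i^*(2^n)\}$, $n\in\Z$. With
$\gamma_{i,n}=2^{nx_i}f_i^*(2^n)$, we have
\[
\|f_{i,n}\|_{L^{1/x_i'}}\lesssim2^{n(x_i'-x_i)}\gamma_{i,n},
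\qquad\|\gamma_{i,n}\|_{\ell^{p_i}_n}\lesssim1.
\]
Let $\ep=2^{-\mu}$, and expand $f_i=\sum_nf_{i,n}$, $i\in A$. To each
term we apply the bound at $x'$, where $x_i'=x_i$ for $i\notin A$, and
$x_i'=x_i\pm\delta$ for $i\in A$ with the most favorable signs. This
yields
\[
\ep^{\kappa}|\Lambda_{m_\ep}(f_1,f_2,f_3)|
\lesssim\prod_{i\in A}\sum_n2^{-\delta|n-\lambda_i\mu|}\gamma_{i,n}.
\]
By Schur's test, the $i$-th factor is bounded in $\ell^{p_i}_\mu$. Since
$\sum_{i\in A}1/p_i\ge1$ by (a), the product is summable in $\mu$.

\medskip
\noindent{\it Sufficiency at the critical index for $r<1$}.
Here $s$ may vanish, so we cannot move $x$ freely, and we use Lemma
\ref{Carleson} instead. By (a) and \eqref{quasi}, $1<p_1,p_2<\infty$ and
$0<c<1$. If $k^*<k_3$, then \eqref{quasi-bound} suffices. So let
$k^*=k_3=k$. Then the chart needs no permutation, and
$\kappa+x_3=-c/k$.

Decompose $m_\ep=\sum_\theta m_{\ep,\theta}$ as in \eqref{theta}; note
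that $\ep\le\theta^k$. Choose $v_i>p_i$ so close to $p_i$ that
$c'=1/v_1+1/v_2-1$ satisfies $\gamma:=\min\{c',1/2\}>c/k$. By
\eqref{piece-all} at $(1/v_1,1/v_2,0)$, where $a_0=(c'-1/2)_+$,
\[
\|T_{\wt m_{\ep,\theta}}(f_1,f_2)\|_{L^1}\lesssim
\theta^{c'}(\ep/\theta^k)^{\gamma}\|f_1\|_{L^{v_1}}\|f_2\|_{L^{v_2}}.
\]
On the support of the symbol, $|\xi_1|,|\xi_2|\lesssim\theta$. So we may
replace $f_i$ by $\chi(D/(C\theta))f_i$, whose $L^{v_i}$ norm is
$\lesssim\theta^{-1/v_i}X_i(f_i)$, where
\[
X_i(f)=\Big(\sum_{|J|=1/\theta}\langle f\rangle_J^{v_i}\Big)^{1/v_i}.
\]
Lemma \ref{local} (1) with $\wt r=1$ now gives
\[
\ep^\kappa\|T_{m_{\ep,\theta}}(f_1,f_2)\|_{L^r}\lesssim
(\ep/\theta^k)^{\gamma-c/k}\prod_{i=1,2}
\Big(\theta^{-1}\sum_nX_i(f_i1_{I_n})^{p_i}\Big)^{1/p_i}.
\]
Since $p_i<v_i$, the sum in $n$ does not decrease when each $I_n$ is cut
into intervals of length $\theta^{-2}\le1/\ep$. So the $i$-th factor is
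at most $E_\theta(f_i)^{1/p_i}$, with $(p,v)=(p_i,v_i)$. We raise the
estimate to the power $r$, and sum first in $\ep\le\theta^k$ and then in
$\theta$. As $r/p_1+r/p_2\ge1$, H\"older's inequality and Lemma
\ref{Carleson} give
\[
\Big\|\sum_\ep\ep^\kappa T_{m_\ep}(f_1,f_2)\Big\|_{L^r}^r
\lesssim\sum_\theta E_\theta(f_1)^{r/p_1}E_\theta(f_2)^{r/p_2}
\lesssim\|f_1\|_{L^{p_1}}^r\|f_2\|_{L^{p_2}}^r.
\]

\medskip
From now on we suppose that $\|\nu_+^\kappa\|_x<\infty$ and
$-1<\kappa\le-\rho$.

\medskip
\noindent{\it Necessity when $\rho=s$}.
Here $r\ge1$. We use a blow-up argument, as in \cite{BGSY,GL2}. Translate
to the origin a point where $\Gamma$ is tangent to a level line of
$\xi_3$. As $\lambda\to0+$, the symbols
$\lambda^{-\kappa}\nu_+^\kappa(\lambda\xi)$ converge in
$L^1_{\mathrm{loc}}$ to a positive multiple of $(\pm\xi_3)_+^\kappa$. By
\eqref{scaling}, their norms are $O(\lambda^{-\kappa-s})$. Hence
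$\kappa=-s$, and the limit is a bounded multiplier.

If (b) fails, we may assume that $x_3=s$, that is, $x_1+x_2=1$. The limit
form is a multiple of $\int f_1f_2\,Uf_3\,dz$, where $U=(\pm D)_+^{-s}$.
Concentrating $f_1$ and $f_2$ at a point, we get
$\|Uf_3\|_{L^\infty}\lesssim\|f_3\|_{L^{1/s}}$. This is false, because
away from the origin the kernel of $U$ has modulus comparable to
$|z|^{s-1}\notin L^{1/(1-s)}$. So $\min_i x_i>s$. This means that
$x_j+x_l<1$ for all pairs. Hence no $x_i$ equals $1$, and (a) holds too.

\medskip
\noindent{\it Necessity when $\rho<s$}.
Condition (b) is automatic. By a permutation or by \eqref{quasi}, we may
assume that $\rho=\rho_3$. Then $c=x_1+x_2-1>0$ and $x_3\le\rho<1$, so
$r<\infty$. Take a chart of order $k_3$ and a finite $k$ with
$2\le k\le k_3$. Replacing $\xi$ by $-\xi$ if necessary, we have
$\nu=\tau w(t,\tau)$ with $w>0$ smooth.

Let $\theta\le\theta'\le\theta_0$, where $\theta_0$ is small and fixed,
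and let $V=T_{\nu_+^\kappa}(u_\theta,u_{\theta'})$. We apply
\eqref{Erdelyi} in the variable $\tau/\theta'$. For $z>0$ this gives
\begin{equation}\label{asymptotic}
V(z)=\frac{C_\kappa z^{-\kappa-1}}{(2\pi)^2}
\Big(\int e^{-\ii z\phi(t)}w(t,0)^\kappa\chi\Big(\frac t\theta\Big)
\chi\Big(\frac{t+\phi(t)}{\theta'}\Big)dt+O(1/z)\Big).
\end{equation}
Let $Z_\theta=\gamma\theta^{-k}[1/2,1]$ with a small constant $\gamma>0$.
For $z\in Z_\theta$, the integral has real part $\gtrsim\theta$, while
$1/z=O(\theta^2)$. Hence, for small $\theta$,
\begin{equation}\label{Z}
\|V\|_{L^r(Z_\theta)}\gtrsim\theta^{1+k(\kappa+x_3)}.
\end{equation}
With $\theta'=\theta$, the boundedness gives
$\theta^{1+k(\kappa+x_3)}\lesssim\theta^{1-c}$, so
$\kappa\ge-x_3-c/k$. Taking $k=k_3$, or letting $k\to\infty$ if
$k_3=\infty$, we obtain $\kappa=-\rho$. This completes the proof of (1).

It remains to derive (a) when $k=k_3<\infty$. If no $x_i$ equals $1$,
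then (a) follows from $s\ge0$. So we may assume that $x_2=1$. Then
$x_1=c>0$ and $k(\kappa+x_3)=-x_1$. Take $f_2=u_{\theta_0}$.

If $x_1<1$, let $f_1=\sum_\theta\pm\theta^{x_1-1}u_\theta$, with $N$
small dyadic values of $\theta$. By Lemma \ref{lacunary},
$\|f_1\|_{L^{p_1}}\lesssim N^{x_1}$. The sets $Z_\theta$ are disjoint, so
\eqref{Z} and Khintchine's inequality give
$\|T_{\nu_+^\kappa}(f_1,f_2)\|_{L^r}\gtrsim N^{1/r}$ for suitable signs.
Hence $1/r\le x_1$, which is (a).

If $x_1=1$, take $\theta=\theta'=\theta_0$. By stationary phase
\cite[Section 2.9]{Erd}, the integral in \eqref{asymptotic} has modulus
comparable to $z^{-1/k}$ for large $z$. Thus
$|V(z)|\approx z^{-\kappa-1-1/k}=z^{-1/r}$, and $V\notin L^r$. So this
case does not occur, and Theorem \ref{main2} is proved.

Corollary \ref{disc} is the case $k_1=k_2=k_3=2$, $s=0$ and $x_3<0$, in
which $\rho=x_3/2$.

\section{The arc length measure}\label{s6}
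We now prove Theorem \ref{main3}. If $x_i\ge1/2$ for all $i$, then
$s=2-y_1-y_2-y_3$. In this case, for finite $k$,
\begin{equation}\label{equiv}
s-(1-1/k)(x_1+x_2-1)=1+(1-y_1-y_2-ky_3)/k.
\end{equation}

Assume the conditions of the theorem, and localize $\sigma$ smoothly to a
chart of order $k$. If $k=1$, which includes the charts at end points,
the boundedness follows from the H\"older and Hausdorff--Young
inequalities, since $y_1+y_2+y_3\le1$. The same argument works if
$k=\infty$, because then $y_3=0$ and $\wh{f_3}$ is bounded.

Let $2\le k<\infty$. By \eqref{a0} and \eqref{equiv}, Proposition
\ref{chart} holds for $\N$ with $s-a=1$. A logarithm would require
$y_1=y_2=0$ and $ky_3=1$, which is excluded. The localized measure is the
weak limit of $\ep^{-1}\beta(t)\chi(\tau/\ep)$ for some
$\beta\in C_c^\infty$, and is therefore a bounded multiplier.

Conversely, assume that $\|\sigma\|_x<\infty$, and first let $r\ge1$.
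Multiplication by a function in $C_c^\infty(\R^2)$ preserves bounded
multipliers, since it averages over translations of $f_1$ and $f_2$. So
in each chart the measure $\psi(t)\,dt$ on $\Gamma$ is a bounded
multiplier. Integrating its translates in $\tau$ against
$\chi(\tau/\ep)$, we get $\|m_\ep^0\|_x\lesssim\ep$ for all the symbols
\eqref{model}.

Now \eqref{curved} gives $x_i\ge1/2$ for each $i$. Next, \eqref{Knapp}
and \eqref{equiv} give $ky_i+y_j+y_l\le1$ for every finite $k\le k_i$.
Finally, \eqref{log1} excludes the case $y_j=y_l=0$, $k_iy_i=1$.

If $r<1$, then $T_\sigma(f_1,f_2)$ has its spectrum in a fixed compact
set, and Nikol'skii's inequality shows that $T_\sigma$ is also bounded
into $L^1$. This contradicts the condition $x_3\ge1/2$ just obtained.
Theorem \ref{main3} is proved.

\end{document}
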